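\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sur}{\mathfrak{s}_t}
\newcommand{\con}{\leftrightarrow}
\newcommand{\betac}{\beta_{\mathrm{c}}}
\newcommand{\betasat}{\beta_{\mathrm{sat}}}
\newcommand{\betahat}{\hat\beta_{\mathrm{sat}}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[A short proof of the asymptotics in the saturation regime]
{A short proof of the asymptotics of the Potts\\ two-point function in the saturation regime}
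\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the Random-Cluster model on $\Zd$ with $q\geq1$ and coupling constants $J_x=\psi(x)e^{-\rho(x)}$, the inverse correlation length in a direction $s$ may equal $\rho(s)$ on a whole interval $(0,\betasat(s))$. For polynomial and stretched exponential $\psi$, Aoun, Ott and Velenik proved that the two-point function is asymptotic to an explicit multiple of $J$ below a threshold $\betahat(s)\leq\betasat(s)$. We give a short proof of this theorem which uses only the FKG inequality and its textbook consequences. It combines a stochastic comparison, proved by induction on the edges, with a renewal inequality. The comparison also shows that $\betahat(s)=\betasat(s)$ for all $\psi$ and $\rho$, as these authors conjectured.
\end{abstract}

\maketitle

\section{Introduction}

The theory of Ornstein and Zernike~\cite{OZ} predicts that, away from criticality, pair correlations at distance $r$ are of order $r^{-(d-1)/2}e^{-\nu_\beta r}$. For finite-range Ising and Potts models, this is known at all temperatures above the critical one~\cite{CIV03,CIV08}. Slowly decaying interactions behave differently: the correlation is carried by one long edge, and is asymptotically proportional to the coupling constant. This was shown by Newman and Spohn~\cite{NS} for the Ising model, using the Simon--Lieb inequality, and by Aoun~\cite{Aoun} for the Random-Cluster model, where that inequality is not available in general.

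Aoun, Ioffe, Ott and Velenik~\cite{AIOV} discovered that one long edge can dominate even when the interaction decays exponentially. If $J_x=\psi(x)e^{-\rho(x)}$, where $\rho$ is a norm and $\psi$ decays fast enough, then $\nu_\beta(s)=\rho(s)$ on a nonempty interval $(0,\betasat(s))$, the \emph{saturation regime} in the direction $s$. Sharp non-perturbative asymptotics in this regime were obtained by Aoun, Ott and Velenik~\cite{AOV}. Their main theorem applies below the point $\betahat(s)$ at which an exponentially tilted susceptibility diverges. They conjectured that $\betahat(s)=\betasat(s)$, and proved it for stretched exponential $\psi$ and for $\psi\propto\rho^{-\alpha}$ with $\alpha>2d$. The Ising model at the threshold is studied in~\cite{AK}.

The difficult half of the theorem is the upper bound. In~\cite{AOV}, which contains the only proof we know of, the size of the connecting cluster is controlled by a differential inequality. Its derivation uses the OSSS inequality for monotonic measures~\cite{DRT,Hutchcroft} and the sharpness of the phase transition. The authors then restrict to connections in which all long edges are pivotal, with cutoffs on the volume and on the edge lengths that grow with the distance. For stretched exponential $\psi$, the resulting bound has to be improved repeatedly, at a decreasing sequence of values of $\beta$.

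\medskip
In the present work, we replace these steps by two inequalities. The first one (Lemma~\ref{lem:comparison}) states that, for $\beta<\beta'<\betac$ and $h>0$ small,
\[
\Phi_\beta\bigl(e^{h|C_0|}\,\one_{0\con x}\bigr)\leq\frac{\beta'}{\beta}\,\Phi_{\beta'}(0\con x).
\]
The second one (Lemma~\ref{lem:renewal}) is a renewal inequality for the two-point function,
\[
G_\beta\leq A_R+A_R*K_R*G_\beta ,
\]
in which $A_R$ accounts for the edges of length at most $R$, and $K_R$ for one longer edge. We do not show that long edges are pivotal. We close the superfluous ones, at a cost that the first inequality absorbs. As a result, $R$ stays fixed while the distance tends to infinity, and the theorem follows by dominated convergence, for both families of prefactors at once.

Several ideas come from earlier work. Comparing $\beta$ with a larger saturated value $\beta'$ is an idea of~\cite{AOV}, and our first inequality is a version of~\cite[Lemma~5.2]{AOV}. Our proof of it adapts Vanneuville's stochastic comparison for Bernoulli percolation~\cite{Vanneuville}. The new point is that the induction hypothesis itself controls the dependence present when $q>1$. (An induction on the edges at a root is also used in~\cite{WY}, for a different Random-Cluster inequality.) The second inequality rests on a last-exit decomposition of Simon--Lieb type~\cite{Simon,Lieb,DT} and on conditioning on a cluster, as in~\cite{Aoun,AOV}. Singling out the longest step of a convolution is classical for subexponential distributions, and is also done in~\cite{AOV}. The lower bound is that of~\cite{NS,Aoun,AOV}, with boxes of fixed size. The convergence of the constant and the choice of a dual vector follow~\cite{AOV}.

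Section~\ref{sec:model} fixes the notation and Section~\ref{sec:results} contains the statements. The main theorem is proved in Sections~\ref{sec:prep}--\ref{sec:UB}, and the conjecture in Section~\ref{sec:dual}.

\section{Model and notations}\label{sec:model}

Let $\rho$ be a norm on $\Rd$ and $\Lambda_N=\{-N,\dots,N\}^d$. Any two distinct vertices of $\Zd$ form an edge, and a configuration $\omega$ is identified with its set of open edges. The cluster $C_x$ of $x$ is regarded as a set of vertices. For nonnegative functions on $\Zd$, we write $*$ for convolution and $\|f\|_1=\sum_xf(x)$.

\subsection{Random-Cluster model}

The coupling constants satisfy $J_0=0$, $\sum_xJ_x=1$ and, for $x\neq0$,
\[
J_x=J_{-x}=\psi(x)e^{-\rho(x)},\qquad \psi(x)>0,\qquad\log\psi(x)=o(\rho(x)).
\]
Fix $q\geq1$. Given $\beta>0$, the edge $e=\{u,v\}$ has weight $w_e=w_{v-u}=e^{\beta J_{v-u}}-1$. The free measure in a finite set $\Lambda$ is
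\[
\Phi_{\Lambda,\beta}(\omega)=\frac1{Z_\Lambda}\,q^{\kappa(\omega)}\prod_{e\in\omega}w_e ,
\]
where $\kappa(\omega)$ counts the clusters of $(\Lambda,\omega)$. We use three standard properties, valid on any finite graph with nonnegative weights~\cite[Chapter~3]{Grimmett}.
\begin{itemize}
\item \emph{FKG inequality:} increasing functions are positively correlated.
\item \emph{Monotonicity:} the measure is stochastically increasing in the weights. In particular, it decreases when edges are deleted.
\item \emph{Finite energy:} given the other edges, $e$ is open with probability at least $w_e/(w_e+q)$.
\end{itemize}
By monotonicity, $\Phi_{\Lambda,\beta}$ converges as $\Lambda\uparrow\Zd$ to a translation invariant measure $\Phi_\beta$. Moreover, $\Phi_{\Lambda,\beta}(f)\uparrow\Phi_\beta(f)$ whenever $f$ is an increasing limit of nonnegative increasing local functions. We set
\[
G_\beta(x)=\Phi_\beta(0\con x),\qquad\chi(\beta)=\Phi_\beta(|C_0|),\qquad\bbG_\beta(t)=\sum_{x\in\Zd}e^{t\cdot x}G_\beta(x).
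\]
For integer $q\geq2$, $G_\beta$ is a constant multiple of the two-point function of the Potts model. Finite energy and the symmetry $G_\beta(x)=G_\beta(-x)$ give, respectively,
\begin{equation}\label{eq:basic}
w_x\leq qe^{\beta}G_\beta(x)\qquad\text{and}\qquad\chi(\beta)\leq\bbG_\beta(t).
\end{equation}

\subsection{Convex geometry}

A vector $t\in\Rd$ is \emph{dual} to $s\in\bbS^{d-1}$ if the \emph{surcharge}
\[
\sur(x)=\rho(x)-t\cdot x
\]
is nonnegative on $\Rd$ and vanishes at $s$. The function $\sur$ is then subadditive and Lipschitz, and it vanishes on the half-line $\R_+s$.

\subsection{Transition points}

Let $\betac=\inf\{\beta:\Phi_\beta(|C_0|=\infty)>0\}$. By FKG, $G_\beta(x+y)\geq G_\beta(x)G_\beta(y)$. The usual subadditivity argument shows that the inverse correlation length $\nu_\beta(x)=-\lim_n\frac1n\log G_\beta([nx])$, where $[\,\cdot\,]$ denotes integer parts, is a seminorm on $\Rd$, and that $G_\beta\leq e^{-\nu_\beta}$. By~\eqref{eq:basic}, $\nu_\beta\leq\rho$. The two saturation points are
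\begin{align*}
\betasat(s)&=\inf\{\beta>0:\nu_\beta(s)<\rho(s)\},\\
\betahat(s)&=\sup\{\beta\geq0:\bbG_\beta(t)<\infty\text{ for some $t$ dual to $s$}\}.
\end{align*}

\section{Results}\label{sec:results}

\subsection{Sharp asymptotics in the saturation regime}

For $x\in\Rd$, define
\[
X_\beta(x)=\frac\beta q\sum_{u,v\in\Zd}G_\beta(u)\,e^{\rho(x)-\rho(x-u-v)}\,G_\beta(v).
\]
The sequence denoted by $\tilde\chi_n(s)$ in~\cite{AOV} is $X_\beta(ns)$. The following statement is~\cite[Theorem~3.4]{AOV}, with the rounding of $ns$ made explicit.

\begin{theorem}\label{thm:main}
Let $s\in\bbS^{d-1}$ and $0<\beta<\betahat(s)$. Assume that either
\begin{itemize}
\item $\psi(x)\propto\rho(x)^{-\alpha}$ with $\alpha>0$, or
\item $\psi(x)\propto e^{-\tilde c\rho(x)^\eta}$ with $\tilde c>0$ and $0<\eta<1$.
\end{itemize}
Then $\tilde\chi(s)=\lim_{r\to\infty}X_\beta(rs)$ exists and belongs to $(0,\infty)$. Moreover,
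\begin{equation}\label{eq:main}
G_\beta(x)=X_\beta(x)\,J_x\,(1+o(1))
\end{equation}
as $x\to\infty$ in $\Zd$ at bounded distance from $\R_+s$. In particular, as $n\to\infty$ with $ns\in\Zd$,
\[
\Phi_\beta(0\con ns)=\tilde\chi(s)\,J_{ns}\,(1+o(1)).
\]
\end{theorem}

\begin{remark}[Integer parts]
Formula~\eqref{eq:main} applies to $x=[ns]$ in every direction, so $G_\beta([ns])/J_{[ns]}$ and $X_\beta([ns])$ have the same limit points. If $\rho$ is differentiable at $s$, then $\sur([ns]-y)\to0$ for every $y$, and~\eqref{eq:X} below shows that both sequences converge to $\tilde\chi(s)=\frac\beta q\bbG_\beta(t)^2$.

At a corner of $\rho$, rounding can destroy convergence, so one cannot always replace $X_\beta([ns])$ by a constant. Take $\rho(y)=|y_1|+|y_1-2y_2|$ on $\R^2$ and $s=(2,1)/\sqrt5$. Then $x=[ns]$ has the form $(2m+j,m)$, and both $j=0$ and $j=1$ occur infinitely often. For $m$ large, $\rho(x)-\rho(x-y)=y_1+j-|j-y_1+2y_2|$. This is at least as large for $j=1$ as for $j=0$, and strictly larger when $y_1>2y_2$. The two subsequences therefore have different limits.
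\end{remark}

\subsection{Coincidence of the two saturation points}

The next result extends \cite[Theorem~3.5]{AOV} to all interactions of Section~\ref{sec:model}, and proves~\cite[Conjecture~3.6]{AOV}. It is not used in the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:equal}
For all $\rho$ and $\psi$, and every $s\in\bbS^{d-1}$, one has $\betahat(s)=\betasat(s)$.
\end{theorem}

Theorem~\ref{thm:main} thus holds in the whole saturation regime, without the condition $\alpha>2d$.

\subsection{Size of the connecting cluster}

We also recover~\cite[Theorem~3.9]{AOV}.

\begin{corollary}
In the setting of Theorem~\ref{thm:main}, there exists $h>0$ such that
\[
\sup_n\Phi_\beta\bigl(e^{h|C_0|}\bigm|0\con[ns]\bigr)<\infty.
\]
\end{corollary}

\begin{proof}
Take $\beta'\in(\beta,\betahat(s))$. For $h$ small, Lemma~\ref{lem:comparison} bounds the expectation by $\frac{\beta'}\beta G_{\beta'}([ns])/G_\beta([ns])$. This ratio is bounded, by~\eqref{eq:main} and~\eqref{eq:X}.
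\end{proof}

\section{Asymptotics of connection probabilities}\label{sec:proof}

\subsection{Technical preparations}\label{sec:prep}

The first two lemmas do not use the form of $J$.

\begin{lemma}[Comparison]\label{lem:comparison}
Let $0<\beta<\beta'$ and $h>0$ satisfy $\Phi_{\beta'}(e^{-h|C_0|})\geq\beta/\beta'$. Then, for all $x\in\Zd$,
\[
\Phi_\beta\bigl(e^{h|C_0|}\,\one_{0\con x}\bigr)\leq\frac{\beta'}\beta\,G_{\beta'}(x).
\]
\end{lemma}

The hypothesis holds for $h$ small as soon as $C_0$ is $\Phi_{\beta'}$-almost surely finite. If $\chi(\beta')<\infty$, it holds for all $h\leq\log(\beta'/\beta)/\chi(\beta')$, by Jensen's inequality.

\begin{proof}
Let $\lambda=\beta/\beta'$, and let $w,w'$ be the weights at $\beta,\beta'$. By convexity, $w_e\leq\lambda w'_e$. Fix a box $\Lambda$ containing $0$ and $x$. For a nonempty set $B\subset\Lambda$, let $C_B$ be the union of the clusters meeting $B$, and let $\kappa_B$ be the number of other clusters. For a set $F$ of edges of $\Lambda$, define two probability measures on configurations $\omega\subset F$ by
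\[
P_{B,F}(\omega)\propto q^{\kappa_B(\omega)}\prod_{e\in\omega}w_e,
\qquad
Q_{B,F}(\omega)\propto e^{-h|C_B(\omega)|}\,q^{\kappa_B(\omega)}\prod_{e\in\omega}w'_e .
\]
The first is the Random-Cluster measure on the graph in which $B$ is contracted to a point. We claim that, for all $B$, $F$ and all increasing functions $f$ of a subset of $\Lambda$,
\begin{equation}\label{eq:induction}
P_{B,F}\bigl(f(C_B)\bigr)\leq Q_{B,F}\bigl(f(C_B)\bigr).
\end{equation}

We argue by induction on $|F|$. If no edge of $F$ joins $B$ to $\Lambda\setminus B$, then $C_B=B$ and there is nothing to prove. Otherwise, pick $e=\{u,v\}\in F$ with $u\in B$ and $v\notin B$, and put $F'=F\setminus\{e\}$. For either measure, conditioning $e$ to be closed replaces $(B,F)$ by $(B,F')$, and conditioning it to be open replaces $(B,F)$ by $(B\cup\{v\},F')$. Let $\pi$ and $\pi'$ be the probabilities that $e$ is open under $P_{B,F}$ and $Q_{B,F}$. We first show that $\pi\leq\pi'$.

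If $v\in C_B$, opening $e$ changes neither $\kappa_B$ nor $C_B$. If $v\notin C_B$, it decreases $\kappa_B$ by one and adds $C_v$ to $C_B$. Hence
\begin{align*}
\frac\pi{1-\pi}&=w_e\,P_{B,F'}\bigl(\one_{v\in C_B}+q^{-1}\one_{v\notin C_B}\bigr),\\
\frac{\pi'}{1-\pi'}&=w'_e\,Q_{B,F'}\bigl(\one_{v\in C_B}+q^{-1}e^{-h|C_v|}\one_{v\notin C_B}\bigr).
\end{align*}
Under $Q_{B,F'}$ conditioned on $C_B=S$, where $v\notin S$, the configuration in $\Lambda\setminus S$ follows a free measure with weights $w'$ on a subgraph of $\Zd$. By monotonicity, the conditional expectation of $e^{-h|C_v|}$ is at least $\Phi_{\beta'}(e^{-h|C_v|})\geq\lambda$. Therefore
\[
\frac{\pi'}{1-\pi'}\geq\lambda w'_e\,Q_{B,F'}\bigl(\one_{v\in C_B}+q^{-1}\one_{v\notin C_B}\bigr)\geq\frac\pi{1-\pi}.
\]
The last step uses the induction hypothesis: since $q\geq1$, the integrand is an increasing function of $C_B$.

Now let $P_1,P_0$ be the expectations of $f(C_B)$ under $P_{B,F}$ given that $e$ is open, respectively closed, and define $Q_1,Q_0$ in the same way. We have $Q_i\geq P_i$ by induction, and $P_1\geq P_0$ by FKG. Thus
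\[
\pi'Q_1+(1-\pi')Q_0\geq\pi'P_1+(1-\pi')P_0\geq\pi P_1+(1-\pi)P_0,
\]
which is~\eqref{eq:induction}.

Finally, take $B=\{0\}$, let $F$ consist of all edges of $\Lambda$, and let $f(S)=e^{h|S|}\one_{x\in S}$. By~\eqref{eq:induction} and monotonicity,
\[
\Phi_{\Lambda,\beta}\bigl(e^{h|C_0|}\one_{0\con x}\bigr)\leq\frac{\Phi_{\Lambda,\beta'}(0\con x)}{\Phi_{\Lambda,\beta'}(e^{-h|C_0|})}\leq\frac{G_{\beta'}(x)}\lambda .
\]
It remains to let $\Lambda\uparrow\Zd$.
\end{proof}

Given $R>0$, call an edge $\{u,v\}$ \emph{long} if $\rho(v-u)>R$, and \emph{short} otherwise. Let $\calS\subset C_0$ be the set of vertices joined to $0$ by open short edges, and put
\[
\epsilon_R=\beta\sum_{y:\,\rho(y)>R}J_y,\qquad
A_R(u)=\Phi_\beta\bigl(e^{\epsilon_R|\calS|}\,\one_{u\in\calS}\bigr),\qquad
K_R(y)=\frac{w_y}q\,\one_{\rho(y)>R}.
\]

\begin{lemma}[Renewal inequality]\label{lem:renewal}
For all $\beta,R>0$, one has $G_\beta\leq A_R+A_R*K_R*G_\beta$.
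\end{lemma}

\begin{proof}
We work with $\Phi=\Phi_{\Lambda,\beta}$ in a box containing $0$ and $x$. Suppose that $0\con x$ and $x\notin\calS$. An open path from $0$ to $x$ leaves $\calS$ for the last time through some edge $\{u,v\}$, which must be long. So, for some set $S$ and some long edge $\{u,v\}$ with $u\in S$ and $v\notin S$, the event
\[
E=\{\calS=S,\ \{u,v\}\text{ is open},\ v\con x\text{ inside }\Lambda\setminus S\}
\]
occurs. Given $\omega\in E$, close all edges between $S$ and $\Lambda\setminus S$. The resulting configuration $\omega'$ belongs to $E'=\{\calS=C_0=S,\ v\con x\}$ and has at least one more cluster than $\omega$, so that
\[
\Phi(\omega)\leq q^{-1}\,\Phi(\omega')\prod_{e\in\omega\setminus\omega'}w_e .
\]
The set $\omega\setminus\omega'$ contains $\{u,v\}$ and consists of long edges leaving $S$. The product of $1+w_e=e^{\beta J_e}$ over all long edges leaving $S$ is at most $e^{\epsilon_R|S|}$. Summing over $\omega\setminus\omega'$ and over $\omega'$ therefore gives
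\[
\Phi(E)\leq K_R(v-u)\,e^{\epsilon_R|S|}\,\Phi(E').
\]
Given $\calS=C_0=S$, the configuration outside $S$ has law $\Phi_{\Lambda\setminus S,\beta}$. By monotonicity, $\Phi(E')\leq\Phi(\calS=S)\,G_\beta(x-v)$. Summing over $S$, $u$ and $v$, we obtain
\[
\Phi(0\con x)\leq\Phi(x\in\calS)+\sum_{u,v}\Phi\bigl(e^{\epsilon_R|\calS|}\one_{u\in\calS}\bigr)K_R(v-u)\,G_\beta(x-v).
\]
By monotonicity again, the right-hand side is at most $(A_R+A_R*K_R*G_\beta)(x)$. Let $\Lambda\uparrow\Zd$.
\end{proof}

The last lemma concerns the prefactors of Theorem~\ref{thm:main}. Both can be written $\psi(x)=p(\rho(x))$, where $p$ is decreasing and log-convex on $(0,\infty)$. For $L\geq1$, set
\[
W_L(y)=\frac{p(L+\rho(y))}{p(L+2\rho(y))}.
\]

\begin{lemma}\label{lem:psi}
Let $\psi$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item[(a)] If $x=z+y_1+\dots+y_m\neq0$ and $\rho(y_i)\leq\rho(z)$ for all $i$, then
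\[
p(L+\rho(z))\leq\psi(x)\prod_{i=1}^mW_L(y_i).
\]
\item[(b)] If $f\geq0$ is summable and $f=O(\psi)$, then $\|fW_L\|_1\to\|f\|_1$ as $L\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
By log-convexity, $p(r)/p(r+b)$ is non-increasing in $r$ for each $b\geq0$. Hence $p(r)\leq W_L(y_i)\,p(r+\rho(y_i))$ for all $r\geq L+\rho(z)$. Apply this for $i=1,\dots,m$ in turn, and use $L+\rho(z)+\sum_i\rho(y_i)\geq\rho(x)$. This gives~(a).

For the same reason, $W_L(y)\leq p(\rho(y))/p(2\rho(y))$ when $y\neq0$. This bound equals $2^\alpha$ or $e^{\tilde c(2^\eta-1)\rho(y)^\eta}$. Since $2^\eta-1<1$, its product with $f$ is summable in both cases. As $W_L\to1$ pointwise, (b) follows by dominated convergence.
\end{proof}

\subsection{Prefactor: The constant}\label{sec:constant}

We begin the proof of Theorem~\ref{thm:main}. Since $\beta<\betahat(s)$, we can fix $\beta'>\beta$ and $t$ dual to $s$ with $\bbG_{\beta'}(t)<\infty$. The functions
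\[
g(x)=e^{t\cdot x}G_\beta(x)\qquad\text{and}\qquad\bar g(x)=\frac{\beta'}\beta\,e^{t\cdot x}G_{\beta'}(x)
\]
are summable. By~\eqref{eq:basic}, $\chi(\beta')<\infty$, so Lemma~\ref{lem:comparison} provides $h>0$ such that
\begin{equation}\label{eq:moment}
e^{t\cdot u}\,\Phi_\beta\bigl(e^{h|C_0|}\one_{0\con u}\bigr)\leq\bar g(u)\qquad\text{for all }u\in\Zd.
\end{equation}
In terms of the surcharge,
\begin{equation}\label{eq:X}
X_\beta(x)=e^{\sur(x)}\,\frac\beta q\sum_{u,v}g(u)g(v)\,e^{-\sur(x-u-v)} .
\end{equation}
Since $\sur$ is subadditive and vanishes on $\R_+s$, the function $r\mapsto\sur(rs-y)$ is non-increasing. So $X_\beta(rs)$ is non-decreasing in $r\geq0$. It lies between $\frac\beta q$ and $\frac\beta q\|g\|_1^2$, which proves the first assertion of the theorem.

Now let $x_n\to\infty$ in $\Zd$ at bounded distance from $\R_+s$. It is enough to prove~\eqref{eq:main} along some subsequence of each such sequence. For each $y$, the sequence $\sur(x_n-y)$ is bounded. By diagonal extraction, we may thus assume that
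\[
\ell(y)=\lim_ne^{-\sur(x_n-y)}\in(0,1]
\]
exists for all $y\in\Zd$. Since $\psi(x_n-y)/\psi(x_n)\to1$ and $w_x/J_x\to\beta$ as $x\to\infty$, we have
\begin{equation}\label{eq:jump}
\lim_n\frac{e^{t\cdot(x_n-y)}\,w_{x_n-y}}{\psi(x_n)}=\beta\,\ell(y)\qquad\text{for all }y\in\Zd.
\end{equation}
Set
\[
Y=\frac\beta q\sum_{u,v}g(u)g(v)\,\ell(u+v).
\]
By~\eqref{eq:X} and dominated convergence, $e^{-\sur(x_n)}X_\beta(x_n)\to Y>0$. On the other hand, $e^{-\sur(x)}G_\beta(x)/J_x=g(x)/\psi(x)$. It therefore remains to show that $g(x_n)/\psi(x_n)\to Y$, which we do in the next two lemmas.

\subsection{Prefactor: Lower bound}\label{sec:LB}

\begin{lemma}\label{lem:LB}
One has $\liminf_ng(x_n)/\psi(x_n)\geq Y$.
\end{lemma}

\begin{proof}
Fix $\Lambda=\Lambda_N$. For $n$ large, $\Delta=\Lambda\cup(x_n+\Lambda)$ is a union of two disjoint boxes. Opening an edge never increases $\kappa$, so
\[
Z_\Delta\leq Z_\Lambda^2\prod_{u,v\in\Lambda}(1+w_{x_n-u-v})=Z_\Lambda^2\,(1+o(1)).
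\]
Consider the configurations in $\Delta$ that have exactly one open edge $\{u,x_n-v\}$ between the two boxes, and in which $0\con u$ and $x_n-v\con x_n$. That edge merges two clusters. Summing the weights of these configurations gives
\[
G_\beta(x_n)\geq\Phi_{\Delta,\beta}(0\con x_n)\geq\frac{Z_\Lambda^2}{Z_\Delta}\sum_{u,v\in\Lambda}\Phi_{\Lambda,\beta}(0\con u)\,\frac{w_{x_n-u-v}}q\,\Phi_{\Lambda,\beta}(0\con v).
\]
Multiply by $e^{t\cdot x_n}/\psi(x_n)$ and let $n\to\infty$, using~\eqref{eq:jump}. Then let $N\to\infty$, using monotone convergence.
\end{proof}

\subsection{Prefactor: Upper bound}\label{sec:UB}

\begin{lemma}\label{lem:UB}
One has $\limsup_ng(x_n)/\psi(x_n)\leq Y$.
\end{lemma}

\begin{proof}
\emph{Step 1: a convergent series.}
Take $R$ so large that $\epsilon_R\leq h/2$, and write $a(u)=e^{t\cdot u}A_R(u)$ and $k(y)=e^{t\cdot y}K_R(y)$. If $u\in\calS$, then $\rho(u)/R\leq|\calS|\leq|C_0|$. So~\eqref{eq:moment} gives
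\[
a(u)\leq\bar g(u)\,e^{-h\rho(u)/(2R)}.
\]
In particular, $\|a\|_1\leq\|\bar g\|_1$ uniformly in $R$, and $a=o(\psi)$ for each $R$. Next, $k=O(\psi)$ because $\sur\geq0$, and $k(y)\leq e^\beta g(y)\one_{\rho(y)>R}$ by~\eqref{eq:basic}. Consequently,
\[
\theta_R=\|a\|_1\|k\|_1\longrightarrow0\qquad\text{as }R\to\infty.
\]
Fix $R$ large, so that $\theta_R<1$. By Lemma~\ref{lem:renewal}, $g\leq a+a*k*g$. After $m$ iterations, the remainder is at most $\theta_R^m\|g\|_1$. Hence
\begin{equation}\label{eq:series}
g(x)\leq\sum_{m\geq0}\ \sum_{y_0+\dots+y_{2m}=x}\ \prod_{j=0}^{2m}f_j(y_j),
\end{equation}
where $f_j=a$ for $j$ even and $f_j=k$ for $j$ odd.

\smallskip
\emph{Step 2: the limit $n\to\infty$.}
In each term of~\eqref{eq:series}, single out an index $i$ at which $\rho(y_i)$ is maximal, and use the other steps as summation variables. Writing $z=x_n-\sum_{j\neq i}y_j$, we get
\begin{equation}\label{eq:longest}
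\frac{g(x_n)}{\psi(x_n)}\leq\sum_{m\geq0}\sum_{i=0}^{2m}\sum_{(y_j)_{j\neq i}}\one_{\{\rho(y_j)\leq\rho(z)\ \forall j\neq i\}}\,\frac{f_i(z)}{\psi(x_n)}\prod_{j\neq i}f_j(y_j).
\end{equation}
By Lemma~\ref{lem:psi}(b), we can fix $L$ such that $\vartheta=\|aW_L\|_1\|kW_L\|_1<1$. Since $a$ and $k$ are $O(\psi)$ and $p(L+r)/p(r)\to1$ as $r\to\infty$, there is a constant $C$ such that $f_i(z)\leq Cp(L+\rho(z))$ for all $i$ and $z$. By Lemma~\ref{lem:psi}(a), the summand in~\eqref{eq:longest} is at most $C\prod_{j\neq i}f_j(y_j)W_L(y_j)$. This bound does not depend on $n$, and its sum is
\[
C\sum_{m\geq0}(m+1)\vartheta^m+C\|aW_L\|_1^2\sum_{m\geq1}m\vartheta^{m-1}<\infty.
\]
We may thus pass to the limit term by term. For $i$ even, $f_i(z)/\psi(x_n)\to0$, since $a=o(\psi)$. For $i$ odd, \eqref{eq:jump} shows that $f_i(z)/\psi(x_n)\to\frac\beta q\ell(\sum_{j\neq i}y_j)$. Keeping the term $m=1$ and using $\ell\leq1$ in the others, we obtain
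\begin{equation}\label{eq:limsup}
\limsup_n\frac{g(x_n)}{\psi(x_n)}\leq\frac\beta q\sum_{u,v}a(u)a(v)\,\ell(u+v)+\frac\beta q\|\bar g\|_1^2\sum_{m\geq2}m\,\theta_R^{m-1}.
\end{equation}

\smallskip
\emph{Step 3: the limit $R\to\infty$.}
The second term of~\eqref{eq:limsup} tends to $0$. In the first one, bound $a(u)$ by $e^{t\cdot u}\Phi_\beta(e^{\epsilon_R|C_0|}\one_{0\con u})$. By~\eqref{eq:moment}, this is at most $\bar g(u)$ and decreases to $g(u)$. By dominated convergence, the resulting bound tends to $Y$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Existence of a good dual vector}\label{sec:dual}

Here we use one more classical result, the uniqueness of the infinite cluster~\cite{GKN}. It states that there is almost surely at most one infinite cluster under any translation invariant measure on configurations of edges of $\Zd$ for which each edge has, almost surely, positive conditional probability of being open given the others. By finite energy, it applies to $\Phi_\beta$.

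\begin{proof}[Proof of Theorem~\ref{thm:equal}]
If $t$ is dual to $s$ and $\bbG_\beta(t)<\infty$, then $G_\beta(x)=O(e^{-t\cdot x})$, so $\nu_\beta(s)\geq\rho(s)$. Thus $\betahat(s)\leq\betasat(s)$. Conversely, let $0<\beta<\beta'<\beta''<\betasat(s)$. We construct $t$ dual to $s$ with $\bbG_\beta(t)<\infty$.

By uniqueness and FKG, $G_{\beta''}(x)\geq\Phi_{\beta''}(|C_0|=\infty)^2$ for all $x$. Since $\nu_{\beta''}(s)>0$, the cluster $C_0$ is $\Phi_{\beta''}$-almost surely finite. Lemma~\ref{lem:comparison}, applied to $\beta'<\beta''$ and $x=0$, gives $\chi(\beta')<\infty$.

By the Hahn--Banach theorem, there exists $t$ with $t\cdot s=\nu_{\beta'}(s)=\rho(s)$ and $t\cdot x\leq\nu_{\beta'}(x)\leq\rho(x)$ for all $x$. This vector is dual to $s$, and
\begin{equation}\label{eq:bounded}
e^{t\cdot x}G_{\beta'}(x)\leq1\qquad\text{for all }x\in\Zd.
\end{equation}

Let $\beta\leq b<b'\leq\beta'$ and $h=\log(b'/b)/\chi(\beta')$. By FKG and Lemma~\ref{lem:comparison},
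\[
(G_b*G_b)(x)\leq\sum_u\Phi_b(0\con u,\ u\con x)=\Phi_b\bigl(|C_0|\one_{0\con x}\bigr)\leq\frac{b'}{bh}\,G_{b'}(x).
\]
Apply this to consecutive terms of the sequence $b_j=\beta'(\beta/\beta')^{2^{-j}}$, which increases from $b_0=\beta$ to $\beta'$. We get
\[
G_{b_{j+1}}\geq c\,2^{-j}\,G_{b_j}*G_{b_j},\qquad\text{where }c=\frac{\beta\log(\beta'/\beta)}{2\beta'\chi(\beta')}.
\]
For any $N\geq1$, the numbers
\[
U_j=c\,2^{-j-1}\sum_{x\in\Lambda_{2^jN}}e^{t\cdot x}G_{b_j}(x)
\]
therefore satisfy $U_{j+1}\geq U_j^2$. With~\eqref{eq:bounded}, this gives $U_0^{2^j}\leq U_j\leq c\,|\Lambda_{2^jN}|$ for all $j$, which forces $U_0\leq1$. Letting $N\to\infty$, we conclude that $\bbG_\beta(t)\leq2/c$.
\end{proof}

\section{Coupling constants without an exponential factor}

The same proof gives~\cite[Theorem~3.7]{AOV}. Suppose that $J_x=\psi(x)$, with $\psi$ as in Theorem~\ref{thm:main} and $\alpha>d$ in the polynomial case. Let $0<\beta<\beta'<\betac$. Lemma~\ref{lem:comparison}, applied with $x=0$ to $\beta'$ and a larger subcritical value, shows that $\chi(\beta')<\infty$.

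Take $t=0$ and $\ell\equiv1$. Then $g$ and $\bar g$ are summable, $k=O(\psi)$, and~\eqref{eq:moment} holds. Moreover, \eqref{eq:jump} holds along any sequence $x_n\to\infty$. The proofs of Lemmas~\ref{lem:LB} and~\ref{lem:UB} now apply without change, and give
\[
G_\beta(x)=\frac{\beta\chi(\beta)^2}q\,J_x\,(1+o(1))\qquad\text{as }x\to\infty.
\]

\begin{thebibliography}{99}

\bibitem{Aoun}
Y.~Aoun.
Sharp asymptotics of correlation functions in the subcritical long-range random-cluster and Potts models.
\emph{Electron. Commun. Probab.} 26 (2021). arXiv:2007.00116.

\bibitem{AIOV}
Y.~Aoun, D.~Ioffe, S.~Ott and Y.~Velenik.
Non-analyticity of the correlation length in systems with exponentially decaying interactions.
\emph{Comm. Math. Phys.} 386 (2021), 433--467.

\bibitem{AK}
Y.~Aoun and K.~Khettabi.
On the two-point function of the Ising model with infinite range-interactions.
arXiv:2302.13044.

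\bibitem{AOV}
Y.~Aoun, S.~Ott and Y.~Velenik.
On the two-point function of the Potts model in the saturation regime.
\emph{Comm. Math. Phys.} 399 (2023), 1103--1138. Statement numbers refer to arXiv:2207.02193.

\bibitem{CIV03}
M.~Campanino, D.~Ioffe and Y.~Velenik.
Ornstein--Zernike theory for finite range Ising models above $T_c$.
\emph{Probab. Theory Related Fields} 125 (2003), 305--349.

\bibitem{CIV08}
M.~Campanino, D.~Ioffe and Y.~Velenik.
Fluctuation theory of connectivities for subcritical random cluster models.
\emph{Ann. Probab.} 36 (2008), 1287--1321.

\bibitem{DRT}
H.~Duminil-Copin, A.~Raoufi and V.~Tassion.
Sharp phase transition for the random-cluster and Potts models via decision trees.
\emph{Ann. of Math.} 189 (2019), 75--99.

\bibitem{DT}
H.~Duminil-Copin and V.~Tassion.
A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model.
\emph{Comm. Math. Phys.} 343 (2016), 725--745.

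\bibitem{GKN}
A.~Gandolfi, M.~S.~Keane and C.~M.~Newman.
Uniqueness of the infinite component in a random graph with applications to percolation and spin glasses.
\emph{Probab. Theory Related Fields} 92 (1992), 511--527.

\bibitem{Grimmett}
G.~Grimmett.
\emph{The Random-Cluster Model}. Springer, 2006.

\bibitem{Hutchcroft}
T.~Hutchcroft.
New critical exponent inequalities for percolation and the random cluster model.
\emph{Probab. Math. Phys.} 1 (2020), 147--165.

\bibitem{Lieb}
E.~H.~Lieb.
A refinement of Simon's correlation inequality.
\emph{Comm. Math. Phys.} 77 (1980), 127--135.

\bibitem{NS}
C.~M.~Newman and H.~Spohn.
The Shiba relation for the spin-boson model and asymptotic decay in ferromagnetic Ising models.
Unpublished, 1998.

\bibitem{OZ}
L.~S.~Ornstein and F.~Zernike.
Accidental deviations of density and opalescence at the critical point of a single substance.
\emph{Proc. Akad. Sci. (Amsterdam)} 17 (1914), 793--806.

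\bibitem{Simon}
B.~Simon.
Correlation inequalities and the decay of correlations in ferromagnets.
\emph{Comm. Math. Phys.} 77 (1980), 111--126.

\bibitem{Vanneuville}
H.~Vanneuville.
Exponential decay of the volume for Bernoulli percolation: a proof via stochastic comparison.
arXiv:2304.12110.

\bibitem{WY}
W.~Wu and S.~Yang.
Continuity of the phase transition for the random-cluster model with $1<q<2$.
arXiv:2612.37386.

\end{thebibliography}

\end{document}
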